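# Minimal Models in the *DL-Lite* Family

Claude

*Autonomous unpublished manuscript*

## Abstract

A model of a knowledge base is minimal if no proper subset of its concept and role facts forms a model. Concept satisfiability in minimal models is tractable for $\textit{DL-Lite}_{core}$ and was recently shown to be ExpSpace-hard for $\textit{DL-Lite}_{horn}$. Whether it is decidable for the latter logic and its extensions was left open. We prove that for $\textit{DL-Lite}_{horn}$, with or without functional roles, the problem is 2ExpSpace-complete for combined complexity and in $\mathrm{AC}^0$ for data complexity. We also prove that it becomes undecidable, indeed $\Sigma^1_2$-hard, after adding any one of (i) disjunction, (ii) role inclusions, (iii) number restrictions, or (iv) a single role exempt from minimization. The decision procedure rests on the embedding of *DL-Lite* into one-variable first-order logic. Counting the points of each one-variable type turns the construction of a minimal model into a run of a Petri net.

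## 1. Introduction

The principle that a fact should hold only if something requires it appears in several areas of knowledge representation, including:

- *circumscription* (McCarthy, 1980; Bonatti, Lutz, & Wolter, 2009),
- *defeasible inheritance* in ontologies (Bonatti, Faella, & Sauro, 2011),
- *stable model semantics* for rules and description logics (Eiter & Gottlob, 1995; Di Stefano & Šimkus, 2024).

In its simplest form, the principle admits only those models in which all predicates are minimal. For description logics (DLs) this is difficult, because roles have to be minimized along with concepts. Di Stefano, Manière, Ortiz, and Šimkus (2025) showed that concept satisfiability in minimal models is undecidable even for $\mathcal{EL}$.

The other main family of lightweight DLs is *DL-Lite* (Calvanese, De Giacomo, Lembo, Lenzerini, & Rosati, 2007), on which OWL 2 QL is based. For its smallest member, $\textit{DL-Lite}_{core}$, the problem is tractable (Bonatti, Di Stefano, Ortiz, & Šimkus, 2023). Di Stefano et al. (2025) proved it ExpSpace-hard for $\textit{DL-Lite}_{horn}$, leaving decidability open for this logic and for $\textit{DL-Lite}_{bool}$.

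This article answers both questions. Our starting point is an idea of Artale, Calvanese, Kontchakov, and Zakharyaschev (2009). They replace each role by unary predicates for its domain and range, which gives a first-order sentence with one variable. They then recover the roles by 'curing defects,' that is, by attaching a fresh successor to every point that lacks one. We also allow a defect to be cured with a point that already exists. In the Horn case, this produces exactly the types that occur in minimal models. The available steps depend only on how many points are in each local state, so the process is a Petri net. This gives a 2ExpSpace upper bound, and we prove a matching lower bound.

The second finding is that decidability is lost as soon as a knowledge base can force a choice between submodels. One disjunction at one named object is enough, and role inclusions or number restrictions can imitate it. Minimality then enforces one-variable sentences *with* equality and function symbols, the two features that the classical embedding avoids.

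Section 2 defines the logics and their minimal models. Section 3 states the problem and summarizes the results, and Section 4 relates them to earlier work. Sections 5 and 6 deal with combined and data complexity in the decidable cases. Section 7 contains the undecidability proofs, and Section 8 concludes.

## 2. *DL-Lite* Logics and Their Minimal Models

### 2.1 Syntax and Semantics

We use the nomenclature of Artale et al. (2009). *Roles* and *basic concepts* are built from role names $P$ and concept names $A$:

$$R ::= P \mid P^-, \qquad B ::= \bot \mid A \mid {\geq}\,q\,R \quad (q\ge 1).$$

We write $\exists R$ for ${\geq}\,1\,R$ and identify $(P^-)^-$ with $P$. A *TBox* of $\textit{DL-Lite}^\beta_\alpha$ is a finite set of inclusions. The subscript determines the form of the concept inclusions:

- *core*: $B_1\sqsubseteq B_2$ and $B_1\sqsubseteq\neg B_2$;
- *krom*: these and the *covering axioms* $\neg B_1\sqsubseteq B_2$;
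- *horn*: $B_1\sqcap\dots\sqcap B_n\sqsubseteq B$, for $n\ge0$;
- *bool*: inclusions between any Boolean combinations of basic concepts.

Without a superscript, only $q=1$ is allowed. The superscript $\mathcal F$ adds *functionality constraints* ${\geq}\,2\,R\sqsubseteq\bot$, while $\mathcal N$ allows arbitrary $q$ and $\mathcal H$ adds *role inclusions* $R_1\sqsubseteq R_2$. An *ABox* is a finite set of assertions $A(a)$ and $P(a,b)$; we do not consider negated assertions. A *knowledge base* (KB) $\mathcal K=(\mathcal T,\mathcal A)$ consists of a TBox and an ABox. Interpretations and models are standard, and we adopt the unique name assumption.

We write $\mathcal J\subseteq\mathcal I$ if the two interpretations have the same domain, agree on object names, and $X^{\mathcal J}\subseteq X^{\mathcal I}$ for every concept or role name $X$. If $\mathcal J$ is also a model of $\mathcal K$, we call it a *submodel* of $\mathcal I$. A model is *minimal* if it has no submodel other than itself.

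### 2.2 An Example

Consider the ABox $\{\mathit{Project}(p),\mathit{Engineer}(e),\mathit{Accountant}(c)\}$ and the TBox

$$\begin{aligned}
\mathit{Project}&\sqsubseteq\exists \mathit{ledBy}, &
\mathit{Engineer}\sqcap\exists \mathit{ledBy}^-&\sqsubseteq\exists \mathit{orders},\\
\exists \mathit{orders}^-\sqcap\exists \mathit{approves}^-&\sqsubseteq \mathit{Purchase}, &
\mathit{Accountant}\sqcap\exists \mathit{ledBy}^-&\sqsubseteq\exists \mathit{approves}.
\end{aligned}$$

A minimal model has only one *ledBy*-edge. Hence *orders* or *approves* is empty, and so is *Purchase*. If we assert a second project, then $e$ and $c$ can lead one project each and act on the same item. This gives a minimal model in which *Purchase* is nonempty. An existential requirement thus behaves like a resource that can be spent once.

## 3. Reasoning in Minimal Models

### 3.1 The Problem and Complexity Measures

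The *minimal satisfiability problem* asks, for a KB $\mathcal K$ and a concept name $G$, whether $G^{\mathcal I}\neq\emptyset$ in some minimal model $\mathcal I$ of $\mathcal K$. For *combined complexity*, both $\mathcal K$ and $G$ are input. For *data complexity*, the TBox and $G$ are fixed. We may assume that $G$ and all concept and role names of the ABox occur in the TBox.

Undecidable cases are measured in the analytical hierarchy. A set of numbers is in $\Sigma^1_2$ if it is definable by a formula $\exists X\forall Y\,\varphi$, where $X,Y$ range over subsets of $\mathbb N$ and $\varphi$ is arithmetical. Neither a $\Sigma^1_2$-hard problem nor its complement is recursively enumerable.

### 3.2 Summary of Results

| | none | $\mathcal F$ | $\mathcal H$ | $\mathcal{HF}$ | $\mathcal N$ | $\mathcal{HN}$ |
|---|---|---|---|---|---|---|
| *core*, *krom* | NLogSpace | NLogSpace | NLogSpace | ExpTime | open | $\Sigma^1_2$ |
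| *horn* | 2ExpSpace | 2ExpSpace | $\Sigma^1_2$ | $\Sigma^1_2$ | $\Sigma^1_2$ | $\Sigma^1_2$ |
| *bool* | $\Sigma^1_2$ | $\Sigma^1_2$ | $\Sigma^1_2$ | $\Sigma^1_2$ | $\Sigma^1_2$ | $\Sigma^1_2$ |

Table 1: Combined complexity of minimal satisfiability (Theorems 5.2, 5.4, 5.5, 7.3 and 7.5).

All the stated bounds are tight, with one qualification. The $\Sigma^1_2$ lower bounds hold over both arbitrary and countable domains. The matching upper bound is proved for countable domains, and for arbitrary domains under a condition that all our hard instances satisfy. Two of the 24 logics, $\textit{DL-Lite}^{\mathcal N}_{core}$ and $\textit{DL-Lite}^{\mathcal N}_{krom}$, are not classified here.

## 4. The Landscape of Minimal Model Reasoning

For full first-order logic, Schlipf (1987) showed that the existence of a countable minimal model is $\Sigma^1_2$-complete. Bonatti et al. (2009) proved that circumscribed $\mathcal{ALC}$ is undecidable once roles are minimized. Most later work, including that on *DL-Lite*, therefore minimizes concepts only. Roles are then allowed to vary (Lutz, Manière, & Nolte, 2023) or are kept fixed (Bonatti, Faella, Lutz, Sauro, & Wolter, 2015).

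The results closest to ours are those of Bonatti et al. (2023), which cover the $\textit{DL-Lite}_{core}$ entry of Table 1, and the ExpSpace lower bound of Di Stefano et al. (2025). We are not aware of an earlier decision procedure for $\textit{DL-Lite}_{horn}$.

Besides the embedding and unraveling of Artale et al. (2009), we borrow three techniques. Representing identical processes by tokens of a Petri net is familiar from parameterized verification (German & Sistla, 1992). Section 7 uses saturation (Eiter & Gottlob, 1995), a form of which Di Stefano et al. (2025) applied to $\mathcal{EL}$. It also uses a point connected to all others, like the spy points of hybrid logic (Blackburn & Seligman, 1995).

## 5. Minimal Satisfiability: Combined Complexity

A *Petri net* has finitely many places and transitions, and a *marking* puts finitely many tokens on the places. A transition consumes one given multiset of tokens and produces another. The *coverability problem* asks whether some run from a given marking puts a token on a given place. It is in ExpSpace (Rackoff, 1978).

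### 5.1 $\textit{DL-Lite}^{\mathcal F}_{horn}$: The One-Variable Perspective

Let $\mathcal K=(\mathcal T,\mathcal A)$ be a $\textit{DL-Lite}^{\mathcal F}_{horn}$ KB. Regard its concept names and the concepts $\exists P$, $\exists P^-$, for its role names $P$, as unary predicates. The inclusions of $\mathcal T$ other than functionality constraints then form a one-variable Horn sentence $\forall x\,\mathcal T^*(x)$.

Take the largest family of sets $t$ of these predicates such that

- each $t$, viewed as a truth assignment, satisfies $\mathcal T^*$;
- if $\exists R$ belongs to a member of the family, then $\exists R^-$ belongs to a member.

We call its members *types*. They can be computed in exponential time by elimination. The predicates true at a point of any model of $\mathcal T$ form a type. Since $\mathcal T^*$ is Horn, a set $X$ contained in some type is contained in a least type, denoted $cl(X)$.

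A *configuration* is a finite set of points with role edges between them and a type $t(w)$ for each point $w$. A *defect* is a pair $(u,R)$ such that $\exists R\in t(u)$ but $u$ has no $R$-successor.

The *initial configuration* consists of the objects and edges of $\mathcal A$. The type of an object is the closure of the set of predicates true of it in $\mathcal A$. If one of these closures is undefined, or $\mathcal A$ violates a functionality constraint, then $\mathcal K$ has no model and there is no initial configuration. A *derivation* starts from the initial configuration and applies two rules:

**(new)** Add a point of type $cl(\emptyset)$.

**(cure)** Take a defect $(u,R)$ and a point $v$ without an $R$-predecessor, possibly $v=u$. Add the $R$-edge $(u,v)$ and replace $t(v)$ by $cl(t(v)\cup\{\exists R^-\})$.

A rule is applicable only if the closure it mentions is defined. Note that a point with an $R$-successor always has $\exists R$ in its type.

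**Theorem 5.1** *A type is realized in a minimal model of $\mathcal K$ iff some finite derivation produces a point of that type.*

**Proof** (⇐) Extend the derivation by curing every remaining defect with a new point, and treat the defects of the new points in the same way. This is possible because $cl(\{\exists R^-\})$ is defined whenever $\exists R$ belongs to a type. The types of the old points do not change.

In the limit we obtain an interpretation $\mathcal I$, with $A^{\mathcal I}=\{w\mid A\in t(w)\}$, in which every point $w$ realizes $t(w)$. The conditions in **(cure)** ensure the following:

($*$) Every added $R$-edge $(u,v)$ is the only $R$-edge leaving $u$ and the only one entering $v$.

Hence the functionality constraints hold, and $\mathcal I\models\mathcal K$.

Let $\mathcal J$ be a submodel of $\mathcal I$. We show by induction along the derivation that $\mathcal J$ contains all edges of the current configuration, and that $w\in B^{\mathcal J}$ for all $B$ in the current type of $w$. For the initial configuration and for **(new)**, this follows from the definition of $cl$. For **(cure)**, the induction hypothesis gives $u\in(\exists R)^{\mathcal J}$, and so $(u,v)\in R^{\mathcal J}$ by ($*$). The type of $v$ in $\mathcal J$ therefore contains $t(v)\cup\{\exists R^-\}$, and hence its closure. Thus $\mathcal J=\mathcal I$.

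(⇒) Let $\mathcal I$ be a minimal model. We define increasing sets $E_n$ of its edges, starting with the set $E_0$ of ABox edges. Let $t_n(w)$ be the closure of the concept names asserted of $w$ in $\mathcal A$ and the concepts $\exists R$ such that $w$ has an $R$-successor in $E_n$. It is contained in the type of $w$ in $\mathcal I$.

Whenever $\exists R\in t_n(u)$ and $u$ has no $R$-successor in $E_n$, choose one $R$-edge of $\mathcal I$ leaving $u$. Say that $u$ *requests* this edge at stage $n$. Adding all requested edges to $E_n$ gives $E_{n+1}$. The union of the $E_n$, with concept names read off the types $\bigcup_n t_n(w)$, is a submodel of $\mathcal I$. It therefore equals $\mathcal I$. So, for any given point $d$, the type of $d$ in $\mathcal I$ is $t_m(d)$ for some $m$.

For all $v,R,n$ such that $\exists R^-\notin t_n(v)$ and some $R$-edge into $v$ is requested at stage $n$, *select* one such edge. Then $t_{n+1}(v)$ is the closure of $t_n(v)$ and the concepts $\exists R^-$ contributed by the edges into $v$ selected at stage $n$.

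Let $(u,v)$ be an $R$-edge selected at stage $n$. In $E_n$, the point $u$ has no $R$-successor and $v$ has no $R$-predecessor. No other edge selected at this stage changes that:

- $u$ requests only one $R$-edge, and no $R^-$-edge into $u$ is selected because $\exists R\in t_n(u)$;
- only one $R$-edge into $v$ is selected, and $v$ requests no $R^-$-edge because $\exists R^-\notin t_n(v)$.

Put $W_m=\{d\}$. For $n<m$, let $W_n$ consist of $W_{n+1}$ and the sources of the edges into $W_{n+1}$ selected at stage $n$. All these sets are finite. Introduce the unnamed points of $W_0$ by **(new)**. Then, for $n=0,\dots,m-1$, add the edges into $W_{n+1}$ selected at stage $n$.

By induction, each $w\in W_n$ has type $t_n(w)$ before round $n$. By the observation above, every addition is then an application of **(cure)**. The closures exist because they lie within types of $\mathcal I$. At the end, $d$ has type $t_m(d)$. ❑

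The rules never ask which points an existing edge connects. They depend only on the *state* $(t,S)$ of a point, where $t$ is its type and $S$ is the set of roles for which it has a successor.

Let $\mathfrak N_{\mathcal T}$ be the Petri net whose places are the states and whose transitions are the rule instances. Thus **(new)** produces one token, and **(cure)** replaces the tokens of $u$ and $v$ (one token if $u=v$) by their updated versions. The initial configuration gives a marking $\mu_{\mathcal A}$, and derivations correspond to runs from $\mu_{\mathcal A}$. The net can be built in exponential time. Applying Rackoff's bound to each place $(t,S)$ with $G\in t$, we obtain:

**Theorem 5.2** *Minimal satisfiability for $\textit{DL-Lite}^{\mathcal F}_{horn}$ is in 2ExpSpace.*

**Remark 5.3** Theorem 5.1 concerns entire types, so $G$ may be replaced by any Boolean combination of concept names and concepts $\exists R$. The bound therefore covers subsumption between such concepts in minimal models. It also covers instance checking, since a fresh concept name asserted of $a$ denotes $\{a\}$ in every minimal model.

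### 5.2 $\textit{DL-Lite}_{horn}$ is 2ExpSpace-hard

In a *transducer-defined Petri net*, the places are the words of length $n$ over an alphabet $\Gamma$. The transitions have the forms $w\to w'$, $w\to w',w''$ and $w,w'\to w''$. They are specified by three finite automata that read the words involved synchronously. Given such a net and words $w_0,w_f\in\Gamma^n$, it is 2ExpSpace-hard to decide whether $w_f$ can be covered from a single token on $w_0$ (Baumann, Majumdar, Thinniyam, & Zetzsche, 2020).

We represent each firing of a transition by a point. An edge conveys only its role name, so a token has to be passed on one letter at a time.

**Theorem 5.4** *Minimal satisfiability for $\textit{DL-Lite}_{horn}$ is 2ExpSpace-hard, even with a single ABox assertion.*

**Proof** An *event* has two inputs and two outputs, numbered by $p\in\{1,2\}$. Each is a word in $\Gamma^n$ or is blank. We admit three kinds of events:

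- those whose non-blank inputs and outputs form a transition of the net;
- *idle* events, with one input and one output carrying the same word;
- the *initial* event, with no inputs and with $w_0$ on output 1 only.

Encode events by bit strings of polynomial length. The ABox is $\{\mathit{Start}(a)\}$. The following inclusions, for each bit position $k$ and $b\in\{0,1\}$, give an unlimited supply of bits:

$$\mathit{Start}\sqsubseteq Z,\quad Z\sqsubseteq\exists Q,\quad \exists Q^-\sqsubseteq Z,\quad Z\sqsubseteq\exists Q_{k,b},\quad \exists Q_{k,b}^-\sqsubseteq X_{k,b},\quad X_{k,0}\sqcap X_{k,1}\sqsubseteq\bot. \tag{1}$$

Codes of events are recognized by a circuit of polynomial size. We evaluate it by Horn inclusions, using one concept name for each gate and truth value. At a point carrying the complete code of an event, these inclusions derive

- $\mathit{In}_{p,i,\gamma}$ if letter $i$ of input $p$ is $\gamma$;
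- $\mathit{Out}_{p,i,\gamma}$ if letter $i$ of output $p$ is $\gamma$;
- $\mathit{No}_p$ if input $p$ is blank.

They derive these concepts in no other case. Next, for all $p$, $1\le i\le n$ and $\gamma\in\Gamma$, take

$$\mathit{Start}\sqsubseteq\exists R_{p,0}, \tag{2}$$

$$F\sqcap \mathit{Out}_{p,i,\gamma}\sqcap\exists R_{p,0}^-\sqcap\dots\sqcap\exists R_{p,i-1}^-\sqsubseteq\exists S_{p,i,\gamma}, \tag{3}$$

$$H_{p,i-1}\sqcap \mathit{In}_{p,i,\gamma}\sqcap\exists S_{p,i,\gamma}^-\sqsubseteq H_{p,i}, \tag{4}$$

$$H_{p,i}\sqsubseteq\exists R_{p,\,i\bmod n}, \tag{5}$$

where the conjunct $H_{p,0}$ is omitted. Here $H_{p,i}$ says that $i$ letters of input $p$ have arrived, and $F$ says that the event has fired. Finally, for $w_f=\gamma_1\dots\gamma_n$, take

$$\begin{gathered}
H_{1,n}\sqcap H_{2,n}\sqsubseteq F,\qquad H_{1,n}\sqcap \mathit{No}_2\sqsubseteq F,\qquad \mathit{No}_1\sqcap H_{2,n}\sqsubseteq F,\\
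\mathit{Start}\sqcap \mathit{No}_1\sqcap \mathit{No}_2\sqsubseteq F,\qquad F\sqcap \mathit{In}_{1,1,\gamma_1}\sqcap\dots\sqcap \mathit{In}_{1,n,\gamma_n}\sqsubseteq G.
\end{gathered} \tag{6}$$

By Theorem 5.1, it suffices to show that $w_f$ is coverable iff some derivation produces a point in $G$.

A *$p$-session* with *sender* $x$ and *receiver* $y$ is a list of $2n$ edges. It consists of an $R_{p,0}$-edge into $x$, followed by

$$S_{p,1,\delta_1}(x,y),\ R_{p,1}(y,x),\ S_{p,2,\delta_2}(x,y),\ \dots,\ R_{p,n-1}(y,x),\ S_{p,n,\delta_n}(x,y),$$

where $x$ is in $\mathit{Out}_{p,i,\delta_i}$ and $y$ is in $\mathit{In}_{p,i,\delta_i}$ for each $i$. A *partial* session is a shorter list of this form, with the conditions imposed only on the letters that occur in it.

(⇒) Write a covering run as a sequence of events. Begin with the initial event and end with an idle event that has $w_f$ on input 1. Insert idle events so that a token produced on output $p$ is always consumed on input $p$.

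Create a point for each event, using $a$ for the first, and give it its code by (1). Go through the events in order. For each non-blank input $p$, carry out a $p$-session whose sender is the producer of the token. The first edge of the session cures the defect left by (2), or by (5) at the previous receiver. For each $p$, a point is a sender at most once and a receiver at most once, so all steps are legal. By (6), each event enters $F$ in turn, and the last one enters $G$.

(⇐) Take a derivation producing a point in $G$, and read the codes off its last configuration. Fix $p$, and list the edges of the roles $R_{p,i}$ and $S_{p,i,\gamma}$ in order of creation. The concepts $\exists R_{p,i}^-$ and $\exists S_{p,i,\gamma}^-$ occur on no right-hand side, so they enter types only through these edges.

Call a list *regular* if it is a concatenation of $p$-sessions, the last of which may be partial. In a regular list no point is a sender twice, since it would have two $R_{p,0}$-predecessors. No point is a receiver twice either, since it would have two $S_{p,1,\gamma}$-predecessors for the $\gamma$ fixed by its code.

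By (2)–(5) and induction, as long as the list is regular there is at most one defect for these roles. It lies at the target of the last edge (at $a$ if the list is empty) and concerns the role that comes next in a session. Suppose that curing it destroys regularity. There are two cases.

- The new edge is an $R_{p,i}$-edge, $i\ge1$, whose target is not the current sender. The target is not an earlier sender, as those have $R_{p,i}$-predecessors. So it has no $R_{p,0}$-predecessor, and (3) does not apply.
- The new edge is an $S_{p,i,\gamma}$-edge. If its target is outside $\mathit{In}_{p,i,\gamma}$, then (4) does not apply. Otherwise $i>1$ and the target is not the current receiver. It is not an earlier receiver, as it would then already have an $S_{p,i,\gamma}$-predecessor. So it is outside $H_{p,i-1}$, and again (4) does not apply.

In both cases no further defect for these roles arises, and the list ends.

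It follows that every point in $H_{p,n}$ is the receiver of a complete $p$-session. The sender was in $F$ before it sent the first letter, and its output $p$ equals the receiver's input $p$. Distinct receivers have distinct senders.

Now list the points of $F$ in the order in which they entered $F$. By (6), each consumes tokens produced by earlier ones, and no token is consumed twice. Only $a$ can fire the initial event. This is a run of the net, and the point in $G$ consumes a token on $w_f$. ❑

### 5.3 The Core and Krom Logics

Without conjunction or counting, the problem reduces to ordinary satisfiability. For $\alpha\in\{core,krom\}$, the latter is NLogSpace-complete for $\textit{DL-Lite}_\alpha$, $\textit{DL-Lite}^{\mathcal F}_\alpha$ and $\textit{DL-Lite}^{\mathcal H}_\alpha$, and ExpTime-complete for $\textit{DL-Lite}^{\mathcal{HF}}_\alpha$ (Artale et al., 2009, Theorems 5.7 and 8.2, Corollary 5.12).

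**Theorem 5.5** *For each of these eight logics, minimal satisfiability has the same combined complexity as satisfiability.*

**Proof** For each inclusion $B_1\sqsubseteq B_2$ or $R_1\sqsubseteq R_2$ not involving $\bot$, draw an arrow from the name on the left to the name on the right. Let $\Sigma$ consist of $G$ and the names from which $G$ is reachable. In any model, if a name in $\Sigma$ is nonempty then so is $G$.

For a model $\mathcal I$, let $\mathcal I^-$ result from emptying all names in $\Sigma$. It satisfies $\mathcal K$ except possibly for ABox assertions and covering axioms. We claim that $G$ is nonempty in a minimal model iff $\mathcal I^-\not\models\mathcal K$ for some model $\mathcal I$. The direction (⇒) is immediate.

For (⇐), we first make all degrees finite. Start with the substructure of $\mathcal I$ on the named points and, if there is one, a point violating a covering axiom in $\mathcal I^-$. Regard these points as copies of themselves. Whenever a copy $w$ of $d\in(\exists R)^{\mathcal I}$ lacks an $R$-successor, add a fresh copy of an $R$-successor $e$ of $d$. Join $w$ to it by exactly the roles that join $d$ to $e$. Distinct neighbors of $w$ are copies of distinct points, so functionality is preserved. All other axioms and the violation are preserved too.

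We may thus assume that each point of $\mathcal I$ has finitely many neighbors. The intersection of a chain of submodels is then a submodel, because the facts at each point stabilize along the chain. By Zorn's lemma, $\mathcal I$ has a minimal submodel $\mathcal J$. If $G^{\mathcal J}$ were empty, we would have $\mathcal J\subseteq\mathcal I^-$. Assertions and covering axioms are preserved when facts are added, so $\mathcal I^-$ would be a model. This proves the claim.

If $\mathcal A$ mentions a name in $\Sigma$, the condition of the claim is just satisfiability of $\mathcal K$. Otherwise it says that, for some axiom $\neg B_1\sqsubseteq B_2$, some model has a point outside each $B_i$ that is not built from a name in $\Sigma$. To test this, add $A'(a')$ and $A'\sqsubseteq\neg B_i$ for those $B_i$, with $A',a'$ fresh, and check satisfiability. The test is correct because models of a TBox are closed under disjoint unions. As NLogSpace is closed under complement, the upper bounds follow.

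For the lower bounds, the claim shows that $\mathcal K$ is satisfiable iff a fresh $G$ is nonempty in a minimal model of $\mathcal K$ extended with $G(a)$. ❑

## 6. Minimal Satisfiability: Data Complexity

The net $\mathfrak N_{\mathcal T}$ does not depend on the ABox. As a result, first-order rewritability survives minimization.

**Theorem 6.1** *For every $\textit{DL-Lite}^{\mathcal F}_{horn}$ TBox $\mathcal T$ and concept name $G$, there is a first-order sentence that is true in an ABox $\mathcal A$ iff $G$ is nonempty in a minimal model of $(\mathcal T,\mathcal A)$. Hence the problem is in $\mathrm{AC}^0$ for data complexity.*

**Proof** The markings from which some place $(t,S)$ with $G\in t$ can be covered form an upward closed set. By Dickson's lemma, this set has finitely many minimal elements $\mu_1,\dots,\mu_m$.

The initial state of an object is determined by which formulas $A(x)$ and $\exists y\,R(x,y)$ it satisfies in $\mathcal A$. So each condition $\mu_{\mathcal A}\ge\mu_i$ is expressible in first-order logic with equality. The same holds for the existence of the initial configuration. By Theorem 5.1, the required sentence says that this configuration exists and that $\mu_{\mathcal A}\ge\mu_i$ for some $i$. ❑

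## 7. Undecidable Logics

Property ($*$) leaves a submodel no choice of witnesses. We now show what happens when a choice can be forced. We first build a Horn TBox with several *modes*, each of which checks one property of a model. We then add axioms that let a submodel choose its mode.

### 7.1 One-Variable Sentences with Equality and Functions

An *algebra* is a set with an element $0$ and finitely many total unary functions, among them $s$, $l$ and $r$. It is *good* if $0$ is not a value of $s$ and there is no infinite sequence $d_0,d_1,\dots$ with

$$r(d_i)=l(d_{i+1})\neq0\quad\text{for all } i. \tag{7}$$

A *term* is $0$ or has the form $f_1(\dots f_m(x)\dots)$, $m\ge0$. A *condition* is a disjunction of conjunctions of equations between terms, in which no function symbol heads two different subterms. An algebra *satisfies* a condition if the condition holds for all values of $x$.

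**Lemma 7.1** *Let $Y$ be a $\Sigma^1_2$ set. From a number $y$ one can compute a finite set $\Phi$ of conditions, including $o(x)=0$, such that:*

(i) *if $y\in Y$, then $\Phi$ is satisfied in a good algebra on $\mathbb N$ in which $l$ is surjective;*

(ii) *if $\Phi$ is satisfied in a good algebra, then $y\in Y$.*

**Proof** By Kleene's normal form (see Rogers, 1967), there are trees $T^X_y\subseteq\mathbb N^{<\omega}$, uniformly recursive in $X\subseteq\mathbb N$, such that $y\in Y$ iff some $T^X_y$ has no infinite branch. Code the nodes by positive integers.

Construct a deterministic register machine that, with oracle $X$, runs forever and outputs exactly the parent–child pairs of $T^X_y$ and all pairs $(n,0)$. It starts at instruction $0$ with empty registers. An instruction increments a register, tests and decrements it, queries the oracle on register 1, or outputs registers 1 and 2.

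We use function symbols $q$ for the current instruction, $\rho_i$ for the registers, $\chi$ for the oracle and $p$ for the predecessor. Write $\bar n$ for $s^n(o(x))$. Take the formulas

$$o(x)=0,\qquad p(s(x))=x,\qquad q(o(x))=0,\qquad \rho_i(o(x))=0,$$

and one disjunction, which has a disjunct for each instruction $j$ and each of its outcomes. The disjunct states that:

- $q(x)=\bar j$ and $q(s(x))=\overline{j'}$, where $j'$ is the next instruction;
- the outcome of the test, if any, occurs, which is expressed by one of $\rho_i(x)=0$, $\rho_i(x)=s(p(\rho_i(x)))$, $\chi(\rho_1(x))=0$ and $\chi(\rho_1(x))=\bar1$;
- each $\rho_i(s(x))$ equals $\rho_i(x)$, $s(\rho_i(x))$ or $p(\rho_i(x))$, as the instruction prescribes;
- $l(x)=\rho_1(x)$ and $r(x)=\rho_2(x)$ for an output instruction, and $l(x)=r(x)=0$ otherwise.

If a formula is not a condition, replace the head $f$ of each of its subterms by a separate fresh symbol $f'$, and add the condition $f'(x)=f(x)$.

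For (i), take $X$ such that $T^X_y$ has no infinite branch. Let $s$ be the successor function, and let the other functions describe $X$ and the run at time $x$.

For (ii), note that the elements $s^n(0)$ are pairwise distinct. Put $X=\{n\mid\chi(s^n(0))=s(0)\}$. By induction on $n$, the values of $q$, $\rho_i$, $l$ and $r$ at $s^n(0)$ describe step $n$ of the run with oracle $X$. An infinite branch of $T^X_y$ would therefore give a sequence (7). ❑

### 7.2 Checking Conditions in $\textit{DL-Lite}_{horn}$

Fix $y$ and $\Phi$. Regard the function symbols as role names, and take two more symbols $u,v$. The *tests* are the following pairs $(V,\psi)$:

- $(u,\psi)$, for each $\psi\in\Phi$;
- $(u,\ v(f(x))=0)$, for each function symbol $f$ of $\Phi$;
- $(v,\ u(x)=0)$.

In each test, $V$ does not occur in $\psi$. Number the tests $1,\dots,k-1$.

The TBox $\mathcal T$ uses concept names $O$, $G$ and $M_1,\dots,M_k$, the last $k$ being the modes. Its further roles are $b,b_1,\dots,b_k$ and a role $E_\varepsilon$ for each equation $\varepsilon$ in a test. For the $j$th test $(V,\psi)$, put $B_0=O$, $B_x=\exists V$ and $B_{f(t)}=\exists f^-$, and take

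$$M_j\sqcap O\sqsubseteq\exists V^-, \tag{8}$$

$$M_j\sqcap B_t\sqsubseteq\exists f,\quad\text{for each subterm } f(t) \text{ of } \psi, \tag{9}$$

$$M_j\sqcap B_t\sqcap B_{t'}\sqsubseteq\exists E_{t=t'},\quad\text{for each equation } t=t' \text{ of } \psi, \tag{10}$$

$$M_j\sqcap O\sqcap\exists E^-_{\varepsilon_1}\sqcap\dots\sqcap\exists E^-_{\varepsilon_m}\sqsubseteq G,\quad\text{for each disjunct } \varepsilon_1\wedge\dots\wedge\varepsilon_m \text{ of } \psi. \tag{11}$$

Mode $k$ looks for a sequence (7):

$$\begin{gathered}
M_k\sqcap O\sqsubseteq\exists u^-,\qquad M_k\sqcap\exists u\sqsubseteq\exists r,\qquad M_k\sqcap\exists l\sqsubseteq\exists r,\\
M_k\sqcap\exists r^-\sqsubseteq\exists l^-,\qquad M_k\sqcap O\sqcap\exists r^-\sqsubseteq G.
\end{gathered} \tag{12}$$

The remaining axioms spread the mode and saturate the model once $G$ is reached. For all $j\le k$ and all role names $P$ introduced above, take

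$$M_j\sqsubseteq\exists b_j,\quad \exists b_j^-\sqsubseteq M_j,\quad G\sqsubseteq M_j,\quad G\sqsubseteq\exists P,\quad \exists b^-\sqsubseteq G,\quad O\sqcap\exists s^-\sqsubseteq\bot. \tag{13}$$

**Lemma 7.2** (i) *If $y\in Y$, then $\mathcal T$ has a model $\mathcal I_0$ on $\mathbb N$ with $O^{\mathcal I_0}=\{0\}$ and $G^{\mathcal I_0}=\mathbb N$ and the following property. If $\mathcal J\subseteq\mathcal I_0$ is a model of $\mathcal T$ and $0\in(O\sqcap M_j)^{\mathcal J}$ for some $j$, then $\mathcal J=\mathcal I_0$.*

(ii) *Let $y\notin Y$, and let $\mathcal I$ be a model of $\mathcal T$ with $O^{\mathcal I}=\{0\}\subseteq G^{\mathcal I}$. Then, for some $j$, there is a model $\mathcal J\subseteq\mathcal I$ of $\mathcal T$ that has $G^{\mathcal J}=\emptyset$ and agrees with $\mathcal I$ on $O$, $M_j$ and $b_j$.*

**Proof** (i) Interpret the function symbols as in Lemma 7.1 (i). Interpret $u$, $v$ and the $E_\varepsilon$ by the constant function $0$, and $b$ and the $b_j$ by the successor function. Let all modes hold everywhere. Every role name denotes a total function and $l$ is surjective, so $\mathcal I_0\models\mathcal T$.

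Take $\mathcal J$ and $j$ as in the statement. By (13), $M_j^{\mathcal J}=\mathbb N$. We show that $0\in G^{\mathcal J}$.

Suppose $j<k$. By (8), some pair $(n,0)$ is in $V^{\mathcal J}$. By (9) and induction, the value of each subterm $t$ at $n$ lies in $B_t^{\mathcal J}$. As $\psi$ holds at $n$, (10) and (11) give $0\in G^{\mathcal J}$.

Suppose $j=k$ and $0\notin G^{\mathcal J}$. Starting from a $u$-predecessor of $0$, the axioms (12) let us follow an $r$-edge forwards and an $l$-edge backwards, alternately and forever. None of these $r$-edges ends in $0$. This gives a sequence (7), which is impossible.

So $0\in G^{\mathcal J}$. By (13), $G^{\mathcal J}=\mathbb N$, all modes hold everywhere, and every role name is total in $\mathcal J$. Hence $\mathcal J=\mathcal I_0$.

(ii) Suppose there is no such $\mathcal J$. For each role name $f$ and each point $d$ with an $f$-successor, fix one such successor $f(d)$. This gives partial functions.

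We claim that if $(V,\psi)$ is the $j$th test and $(d,0)\in V^{\mathcal I}$, then some disjunct of $\psi$ holds at $d$, with all its terms defined. Define $\mathcal J\subseteq\mathcal I$ as follows:

- $O$, $M_j$ and $b_j$ are as in $\mathcal I$, and $V^{\mathcal J}=\{(d,0)\}$;
- $f^{\mathcal J}=\{(t(d),f(t(d)))\}$, for each subterm $f(t)$ of $\psi$ that is defined at $d$;
- $E_\varepsilon^{\mathcal J}=E_\varepsilon^{\mathcal I}$, for each equation $\varepsilon$ of $\psi$ whose sides are defined and equal at $d$;
- all other names are empty.

This is unambiguous because $\psi$ is a condition not containing $V$. The set $B_t^{\mathcal J}$ is $\{t(d)\}$ if $t(d)$ is defined, and is empty otherwise. Since $\mathcal I$ satisfies (9) and (10), so does $\mathcal J$. Axioms (8) and (13) also hold in $\mathcal J$, and those of the other modes hold vacuously. By our assumption, an axiom (11) must fail. This proves the claim.

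Let $D=\{d\mid(d,0)\in u^{\mathcal I}\}$. It is nonempty by (12) and (13). For $d\in D$ and a function symbol $f$ of $\Phi$, the tests of the second kind give $(f(d),0)\in v^{\mathcal I}$. The last test then gives $f(d)\in D$. In particular, $0=o(d)\in D$. Thus $D$ is an algebra satisfying $\Phi$, and $0$ is not a value of $s$ by (13).

Since $y\notin Y$, this algebra contains a sequence (7). Keep $O$, $M_k$ and $b_k$, the $u$-edge $(d_0,0)$, the $r$-edges $(d_i,r(d_i))$ and the $l$-edges $(d_{i+1},l(d_{i+1}))$. Delete all other facts. The result is a model of the required kind for $j=k$, contrary to our assumption. ❑

### 7.3 Choosing a Mode

**Theorem 7.3** *Minimal satisfiability is $\Sigma^1_2$-hard for $\textit{DL-Lite}_{bool}$, $\textit{DL-Lite}^{\mathcal N}_{horn}$, $\textit{DL-Lite}^{\mathcal H}_{horn}$ and $\textit{DL-Lite}^{\mathcal{HN}}_{core}$, over both arbitrary and countable domains.*

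**Proof** For each logic we construct a KB with two properties. If $y\in Y$, then $G$ is nonempty in a countably infinite minimal model. If $y\notin Y$, then $G$ is empty in all minimal models.

*Disjunction.* Extend $\mathcal T$ with $O\sqsubseteq M_1\sqcup\dots\sqcup M_k$, and take the ABox $\{O(a)\}$. If $y\in Y$, then $\mathcal I_0$, with $a$ denoting $0$, is minimal by Lemma 7.2 (i).

Let $y\notin Y$, and suppose $\mathcal I$ is minimal with $G^{\mathcal I}\ne\emptyset$. Then

$$O^{\mathcal I}=\{a^{\mathcal I}\}\subseteq G^{\mathcal I}. \tag{14}$$

The equality holds because $O$ occurs on no right-hand side. The inclusion holds because otherwise emptying $G$ and $b$ would give a proper submodel. By (13), all modes hold at $a^{\mathcal I}$. So Lemma 7.2 (ii) gives a proper submodel, a contradiction.

*Number restrictions or role inclusions.* Take the ABox $\{O(a),N_1(a_1),\dots,N_k(a_k)\}$, and extend $\mathcal T$ with

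$$O\sqsubseteq\exists c,\qquad N_j\sqcap\exists c^-\sqsubseteq\exists b_j\quad(1\le j\le k). \tag{15}$$

For $\textit{DL-Lite}^{\mathcal N}_{horn}$, add $O\sqcap G\sqsubseteq{\geq}\,k\,c$. For $\textit{DL-Lite}^{\mathcal H}_{horn}$, add instead the following axioms, which entail it:

$$O\sqcap G\sqsubseteq\exists c_j,\qquad c_j\sqsubseteq c,\qquad \exists c_i^-\sqcap\exists c_j^-\sqsubseteq\bot\quad(i\ne j).$$

If $y\in Y$, extend $\mathcal I_0$ by new points $a_j\in N_j$, edges $(0,a_j)$ in $c$ (and in $c_j$, if present), and edges $(a_j,0)$ in $b_j$. The result is a model. Any submodel keeps some $c$-edge $(0,a_j)$. By (15) it keeps the $b_j$-edge $(a_j,0)$, and so $M_j$ holds at $0$. Its restriction to $\mathbb N$ is a model of $\mathcal T$, and hence equals $\mathcal I_0$. As $0$ is then in $G$, all the new edges are kept as well.

Let $y\notin Y$, and suppose $\mathcal I$ is minimal with $G^{\mathcal I}\ne\emptyset$. As before, (14) holds and $N_j^{\mathcal I}=\{a_j^{\mathcal I}\}$. So $a^{\mathcal I}$ has at least $k$ $c$-successors. If one of them differed from all the $a_j^{\mathcal I}$, then the ABox and this one edge would form a proper submodel. The successors are therefore exactly the $a_j^{\mathcal I}$, and each $a_j^{\mathcal I}$ has a $b_j$-successor.

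Take $j$ and $\mathcal J$ from Lemma 7.2 (ii), with all names outside $\mathcal T$ empty. Add the ABox facts and the single $c$-edge $(a^{\mathcal I},a_j^{\mathcal I})$. This is a proper submodel, a contradiction.

*Core inclusions.* In the $\textit{DL-Lite}^{\mathcal H}_{horn}$ KB above, replace each $B_1\sqcap\dots\sqcap B_n\sqsubseteq B$ with $n\geq2$ by

$$B_i\sqsubseteq\exists P_i,\qquad P_i\sqsubseteq P,\qquad \exists P_i^-\sqsubseteq\neg\exists P_j^-\ \ (i\ne j),\qquad {\geq}\,n\,P\sqsubseteq B,$$

where $P,P_1,\dots,P_n$ are fresh. The new axioms entail the old one.

Given an infinite minimal model $\mathcal I$ of the old KB, pick distinct points $d_1,\dots,d_n$. Interpret $P_i$ as $B_i^{\mathcal I}\times\{d_i\}$ and $P$ as the union of the $P_i$. This is a model of the new KB. Any submodel agrees with $\mathcal I$ on the old names, and so keeps all the new edges.

Conversely, the reduct of a minimal model of the new KB is a minimal model of the old one. Indeed, suppose the reduct had a proper submodel $\mathcal J$. Keep one $P_i$-edge from each point of $B_i^{\mathcal J}$, and let $P$ be the union of the $P_i$. This extends $\mathcal J$ to a proper submodel for the new KB. ❑

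Circumscription also allows a predicate to *vary*, which means that it is ignored when two models are compared. Theorem 5.2 does not extend to this setting.

**Corollary 7.4** *For $\textit{DL-Lite}_{horn}$, minimal satisfiability is $\Sigma^1_2$-hard if one role varies and all other names are minimized.*

**Proof** Use $\mathcal T$, the axioms (15) and the ABox introduced with them, and let $c$ vary. Add, for all $j$ and $i\neq j$,

$$\exists c^-\sqsubseteq N,\quad N_j\sqsubseteq N,\quad N_i\sqcap N_j\sqsubseteq\bot,\quad O\sqcap G\sqsubseteq\exists c_j,\quad \exists c_j^-\sqsubseteq N_j,\quad\exists c_j^-\sqsubseteq\exists b_j.$$

If $y\in Y$, take the model used for role inclusions, with $N=\{a_1,\dots,a_k\}$. A competing model must have a $c$-edge into some $a_j$. As before, it then keeps all minimized facts.

If $y\notin Y$, a minimal model $\mathcal I$ with $G^{\mathcal I}\neq\emptyset$ again satisfies (14). Take $j$ and $\mathcal J$ from Lemma 7.2 (ii). Interpret $N$ and the $N_i$ as in $\mathcal I$, leave the $c_i$ empty, and let $c$ consist of one $c_j$-edge of $\mathcal I$ leaving $a^{\mathcal I}$. This is a strictly smaller model, a contradiction. ❑

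Say that a TBox *admits isolated points* if a point that belongs to no concept name and has no edges violates none of its inclusions. All the TBoxes of Theorem 7.3 have this property.

**Theorem 7.5** *For $\textit{DL-Lite}^{\mathcal{HN}}_{bool}$, minimal satisfiability over countable domains is in $\Sigma^1_2$. For TBoxes that admit isolated points, the same holds over arbitrary domains.*

**Proof** Countable interpretations are coded by sets of numbers, and both modelhood and $\subseteq$ are arithmetical in the codes. The definition of minimal satisfiability is then a $\Sigma^1_2$ formula.

Now suppose the TBox admits isolated points, and let $\mathcal I$ be a minimal model. Take a countable elementary substructure $\mathcal I'$. Deleting all facts outside $\mathcal I'$ gives a submodel of $\mathcal I$, so there are no such facts. A proper submodel of $\mathcal I'$, padded with isolated points, would be a proper submodel of $\mathcal I$. Hence $\mathcal I'$ is minimal, and $G^{\mathcal I'}=G^{\mathcal I}$. ❑

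## 8. Conclusion

We have determined whether minimal satisfiability is decidable for 22 of the 24 logics in Table 1, including the open cases of $\textit{DL-Lite}_{horn}$ and $\textit{DL-Lite}_{bool}$. The picture differs from the classical one in several respects:

- The one-variable description of Horn KBs remains adequate, provided that points are counted. Combined complexity rises from P to 2ExpSpace, while data complexity stays in $\mathrm{AC}^0$.
- Classically, role inclusions and number restrictions can each be added to $\textit{DL-Lite}_{horn}$ at no cost. Under minimization, either of them makes the logic as hard as first-order logic over countable domains.
- Classically, $\textit{DL-Lite}^{\mathcal{HF}}_{core}$ can simulate conjunction (Artale et al., 2009, Lemma 5.9). By Theorems 5.5 and 7.3, no effective simulation preserves minimal satisfiability.

Decidability for $\textit{DL-Lite}^{\mathcal N}_{core}$ and $\textit{DL-Lite}^{\mathcal N}_{krom}$ remains open. We also do not know whether uncountable models raise the complexity above $\Sigma^1_2$ for TBoxes that do not admit isolated points.
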